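\documentclass[prd,twocolumn,amsmath,amssymb,amsfonts]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Exact Single-Shot Imaging of the Order Parameter and Kinetic Energies of a 2d Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Bragg pulses for which one time-of-flight image determines the \textit{in-situ} order parameter of a two-dimensional condensate, and hence its compressible, incompressible and quantum-pressure energy densities.
In the two-level model of Bragg scattering, the inversion is exact for every field in a chosen momentum band, including vortex cores and solitons, and it is globally stable.
For weak excitations of a large uniform condensate, the kinetic energy of the shot-noise error is at most $7.5\%$ above the quantum limit for locally unbiased measurements.
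\end{abstract}
\maketitle

\noindent\textit{Introduction ---}
The flow of a dilute superfluid is described by an order parameter $\psi=\sqrt n\,e^{i\Phi}$, with density $n$ and velocity $\mathbf v=(\hbar/m)\nabla\Phi$.
Splitting $\mathbf u=\sqrt n\,\mathbf v$ into a curl-free part $\mathbf u_c$ and a divergence-free part $\mathbf u_i$ separates sound from vortices.
The kinetic energy is the integral of the sum of three densities \cite{Nore,Bradley},
\begin{equation}
e_c=\frac m2|\mathbf u_c|^2,\quad e_i=\frac m2|\mathbf u_i|^2,\quad
e_q=\frac{\hbar^2}{2m}|\nabla\sqrt n|^2 .
\label{eq:energies}
\end{equation}
In a turbulent gas these differ from run to run, so they must be obtained from one realization.

Information on the phase has been gained by interferometry \cite{Simsarian} and Bragg scattering \cite{Muniz,Seo}, and there are proposals based on iterative phase retrieval \cite{Kosior} and matter-wave phase contrast \cite{Murthy}.
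Three recent works are closest to ours.
Kath \textit{et al.} \cite{Kath} measured density and both velocity components in one shot, by comparing five Bragg-scattered clouds with lookup maps computed for uniform flow.
Their range is $0.5\,\mu$m/ms per component, and motion during the flight is neglected.
Because quantum pressure distorts the images, their vortex benchmark omits the inner $7\,\mu$m, about twelve healing lengths.
Zhang \textit{et al.} \cite{Zhang} measured \textit{in-situ} phase differences across about $2\,\mu$m, obtaining $n$, $v_x$ and $v_y$ in separate measurements.
Cooper, Yang and Weitenberg \cite{Cooper} proposed to image moments of the momentum with spin rotations that approximate a stereographic map.
This readout is accurate well below a momentum scale $p_0$, while its noise is lowest near $p_0$.

Here we show theoretically that a single-shot Bragg readout can be exactly invertible and nearly quantum limited with the same settings.
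We shape the pulses so that each side cloud is a first-order differential operator applied to the central cloud, even though at least $8/9$ of the atoms are scattered.
The order parameter is then the null vector of an operator that is linear in the images, and the flight can be undone.

Several ingredients are borrowed.
Filters linear in momentum are the principle of optical differentiation wavefront sensors \cite{Sprague,Bortz}, and related masks give uniqueness in phase retrieval \cite{Jaming}.
Pulse design by inverse scattering comes from magnetic resonance \cite{Rourke,Epstein}.
Null vectors and spectral gaps are established tools of phase retrieval \cite{Alexeev,Bodmann,Grohs}.
The quantum limit we compare with is that of Yuen and Lax \cite{Yuen}; optical sensors that attain the corresponding limit near a known flat wavefront are described in Ref.~\cite{Trzaska}.
Our contribution is the pulse sequence, its inversion, and the error and noise bounds below.
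\\\quad\\
\textit{Scattering Amplitudes Linear in Momentum ---}
We work in a periodic square of area $A$ that contains the cloud, and write $\mathbf p=-i\nabla$.
Let $V$ be the space of fields with wave vectors $|\mathbf k|\le K$.
The cutoff $K$ sets the resolution, and we assume $D=\dim V>1$.
We take $\psi\in V$, with $N=\|\psi\|^2>0$, to be the field at the moment when interactions and in-plane confinement have been switched off.
No other assumption is made on the flow.
In particular, $\psi$ may have zeros, where $|\mathbf v|$ is unbounded.

A moving lattice with wave number $G=2k_{\rm L}$ and complex envelope $g(t)$ transfers the momentum $\pm\hbar G$ along axis $j$.
As in Ref.~\cite{Kath} we keep only the near-resonant transition.
The unscattered and scattered amplitudes then obey
\begin{equation}
i\dot a=g^*e^{-i\Delta t}\,b,\qquad i\dot b=g\,e^{i\Delta t}\,a,
\label{eq:twolevel}
\end{equation}
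starting from $(a,b)=(1,0)$.
Here $\Delta=\pm v_Rk_j$ is the Doppler shift and $v_R=\hbar G/m$.
Equation~\eqref{eq:twolevel} is the Zakharov-Shabat scattering problem.
Any smooth, compactly supported function of $\Delta$ is the final ratio $b/a$ of some smooth, rapidly decaying pulse, which is found from a linear integral equation (see Supplementary).

On each of two orthogonal axes we apply a $+G$ pulse and then a $-G$ pulse, with final amplitudes $(a_\pm,b_\pm)$.
The orders $s=+1,0,-1$ receive the amplitudes $b_+$, $a_+a_-$ and $a_+b_-$.
Set
\begin{equation}
\ell=\sqrt3/K ,
\end{equation}
and let $0\le\Theta\le1$ be smooth, equal to one on $[-1,1]$ and zero outside $[-5/4,5/4]$.
We design the later pulse first:
\begin{equation}
\begin{split}
b_-/a_-&=\Theta(k/K)\,(1-\ell k),\\
b_+/a_+&=\Theta(k/K)\,(1+\ell k)\,a_-(k).
\end{split}
\label{eq:design}
\end{equation}
The factor $a_-$ anticipates the depletion and phase shift that the later pulse imposes on the central cloud.
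For $|k|\le K$, order $s$ now has the amplitude $(1+s\ell k)\alpha(k)$ with $\alpha=a_+a_-$.
Conservation of atoms gives $|\alpha|^{-2}=3+2\ell^2k^2$.

Motion along orthogonal axes separates, so the amplitudes multiply.
After a total time $t_f$ there are nine clouds, which we assume to be imaged separately.
We refer each to its classical trajectory and drop its carrier wave and constant phase.
This proves our first result.

\begin{theorem}\label{th:pulses}
For every $\psi\in V$, the cloud $s=(s_1,s_2)\in\{0,\pm1\}^2$ has the field
\begin{equation}
\phi_s=(1+s_1\ell p_1)(1+s_2\ell p_2)\,\chi,\qquad \chi=S(\mathbf p)\psi,
\label{eq:clouds}
\end{equation}
where $S(\mathbf k)=\alpha(k_1)\alpha(k_2)e^{-i\hbar k^2t_f/2m}$ is known and satisfies $1/6\le|S|\le1/3$ for $|\mathbf k|\le K$.
\end{theorem}

The bounds follow from $9\le(3+2\ell^2k_1^2)(3+2\ell^2k_2^2)\le(3+\ell^2K^2)^2=36$.
All quantum-pressure dynamics during the readout is contained in $S$, whose condition number is at most two for any flight time.
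\\\quad\\
\textit{Experimental Requirements ---}
For the $^{39}$K gas and $770\,$nm light of Ref.~\cite{Kath}, $G=16.3\,\mu\text{m}^{-1}$ and $v_R=26.6\,\mu$m/ms.
The choice $K=1/\xi$, with healing length $\xi=0.6\,\mu$m, covers plane-wave velocities up to $2.7\,\mu$m/ms.
The pulses vary on the scale $1/v_RK=23\,\mu$s and satisfy $|g|\le1.04\,v_RK\approx2\pi\times7.3\,$kHz (see Supplementary).
Only image components with wave numbers up to $2K$ are used, which here means periods of $1.9\,\mu$m or more.
Unlike that experiment, the scheme needs orthogonal axes, separate amplitude and phase control of the two directions, and room for nine clouds on the camera.

Off-resonant orders change the amplitudes by $O(K/G)$, and $K/G\approx0.1$ in this example.
Corrections of this size cannot be assumed negligible in precision work.
They are again computable functions of $\mathbf p$ and can be included in a fit.
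The Supplementary bounds their effect, together with that of finite pulse length and of atoms outside the band.
\\\quad\\
\textit{Reconstructing the Order Parameter ---}
The inversion uses five of the images $I_s=|\phi_s|^2$: the central one and the four side images $I_{\pm0}$, $I_{0\pm}$.
Define $\nu=|\chi|^2$, $\mathbf J=\im(\chi^*\nabla\chi)$ and $T=|\nabla\chi|^2$.
Equation~\eqref{eq:clouds} gives $I_{\pm0}=\nu\pm2\ell J_1+\ell^2|\partial_1\chi|^2$, and likewise on the other axis.
Therefore
\begin{equation}
\begin{gathered}
\nu=I_{00},\qquad
\mathbf J=\frac{(I_{+0}-I_{-0},\;I_{0+}-I_{0-})}{4\ell},\\
T=\frac{I_{+0}+I_{-0}+I_{0+}+I_{0-}-4I_{00}}{2\ell^2}.
\end{gathered}
\label{eq:linear}
\end{equation}
The pixel ratio $\hbar\mathbf J/m\nu$ is the exact velocity of the central cloud, with no gradient expansion.
To return to the \textit{in-situ} field, form the Hermitian operator
\begin{equation}
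H=\mathbf p\cdot\nu\,\mathbf p-\mathbf J\cdot\mathbf p-\mathbf p\cdot\mathbf J+T+\tfrac12\nabla^2\nu ,
\label{eq:H}
\end{equation}
projected onto $V$.
It is a $D\times D$ matrix that is linear in the images.

\begin{theorem}\label{th:inverse}
For every nonzero $\psi\in V$, the matrix $H$ is nonnegative and its null space is spanned by $\chi$.
Normalizing the null vector to $N_0=\int I_{00}$ and applying $S^{-1}$ gives $\psi$ up to a constant phase.
\end{theorem}

To see this, take $f\in V$ and let $\nu_f,\mathbf J_f,T_f$ be defined as for $\chi$.
With $\mathbf W=\chi^*\nabla\chi=\frac12\nabla\nu+i\mathbf J$, expanding the square gives
\begin{equation}
|\chi\nabla f-f\nabla\chi|^2=\nu T_f+\nu_fT-2\re(\mathbf W^*\!\cdot\mathbf W_f).
\label{eq:wronskian}
\end{equation}
The last term equals $-\frac12\nabla\nu\cdot\nabla\nu_f-2\mathbf J\cdot\mathbf J_f$.
Integration by parts yields
\begin{equation}
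\langle f,Hf\rangle=\int|\chi\nabla f-f\nabla\chi|^2\,d^2r .
\label{eq:form}
\end{equation}
If this vanishes, $f/\chi$ is constant on a disk where $\chi\neq0$.
Both fields are trigonometric polynomials, so they are proportional everywhere.
The converse is immediate, which completes the proof.

The procedure needs no phase unwrapping, vortex detection or reference condensate.
It also tests coherence.
For a mixed one-body state on $V$, the mean images give a sum of the forms \eqref{eq:form} over the occupied orbitals.
This sum has a null vector only if a single orbital is occupied.
\\\quad\\
\textit{The Vortex Core ---}
A weak pulse of length $T_{\rm p}$ averages the field over a distance $v_RT_{\rm p}$ along its axis.
For the pulses of Ref.~\cite{Kath} this is $14\,\mu$m, so the flow near a core cannot be treated as uniform.
Equation~\eqref{eq:linear} has no such restriction.
As an illustration, the core profile $\chi=C(x_1+ix_2)$ gives
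\begin{equation}
\begin{split}
I_{\pm0}&=|C|^2[x_1^2+(x_2\mp\ell)^2],\\
I_{0\pm}&=|C|^2[(x_1\pm\ell)^2+x_2^2].
\end{split}
\end{equation}
The hole is displaced at right angles to each kick, in a direction set by the circulation.
The pixel ratio is $(\hbar/m)(-x_2,x_1)/r^2$ for all $r>0$.
The spreading of the core and the ripples emitted during the flight are then removed by $S^{-1}$.
\\\quad\\
\textit{Error Bounds for the Kinetic Energies ---}
Theorem~\ref{th:inverse} determines all three densities in Eq.~\eqref{eq:energies}.
Their stability needs a separate argument, because $\mathbf u$ is discontinuous at the zeros of $\psi$.
For a set of five images define
\begin{equation}
\|X\|_*^2=7\|X_{00}\|^2+\tfrac18\sum_{\rm side}\|X_s\|^2 .
\end{equation}
Unlabeled norms are $L^2$ norms.
Let $Y$ be the measured images, filtered to wave numbers at most $2K$.
Let $\eta=\|Y-I[\psi]\|_*$ be their error, of any origin and size.
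Let $\Lambda>0$ be the second-lowest eigenvalue of the noiseless $H$.

\begin{theorem}\label{th:stable}
Any $\tilde\psi\in V$ that minimizes $\|Y-I[\tilde\psi]\|_*$ satisfies
\begin{equation}
d:=\min_\theta\|e^{i\theta}\tilde\psi-\psi\|
\le12\eta\left(\sqrt{\frac{A}{7N_0}}+\sqrt{\frac{2}{\ell^2\Lambda}}\right).
\label{eq:d}
\end{equation}
With $\varepsilon=d\sqrt{D/A}$, its energy densities obey
\begin{multline}
\sum_{\beta=c,i,q}\int\big(\sqrt{\tilde e_\beta}-\sqrt{e_\beta}\big)^2d^2r\\
\le\frac{\hbar^2}{2m}\Big(Kd+\sqrt{8\varepsilon\|\nabla^2\psi\|_{L^1}}\Big)^2 .
\label{eq:ebound}
\end{multline}
\end{theorem}

No region is excluded from these integrals, and the zeros may be degenerate or form lines.
For Poissonian atom counts, $\E\eta^2\le5ND_2/6A$, where $D_2\approx AK^2/\pi$ is the number of wave vectors up to $2K$.
At fixed shape of $\psi$, both $N_0$ and $\Lambda$ are proportional to $N$, so the relative error $d/\|\psi\|$ falls as $N^{-1/2}$.

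These are worst-case bounds, and we do not claim that their constants are small at present atom numbers.
The gap $\Lambda$ is small when $V$ contains fields concentrated where $\chi$ nearly vanishes, or when the cloud nearly splits into pieces.
The first effect can be reduced by fitting in a subspace of $V$ known to contain $\psi$, for which the proof is unchanged.
A sharp noise analysis is possible for a uniform background.
\\\quad\\
\textit{Noise in Single Realizations ---}
Consider the coherent state with mean field
\begin{equation}
\psi=\sqrt n+A^{-1/2}\sum_{0<|\mathbf k|\le K}z_{\mathbf k}e^{i\mathbf k\cdot\mathbf r},
\end{equation}
where the constant $n$ is known and the small amplitudes $z_{\mathbf k}$ are not.
An estimate is locally unbiased if $\E\tilde z_{\mathbf k}=z_{\mathbf k}$ to first order around $z=0$.
We measure its noise by the kinetic energy of the error field at $z=0$,
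\begin{equation}
\mathcal E=\frac{\hbar^2}{2m}\,\E\|\nabla(\tilde\psi-\psi)\|^2
=\sum_{\mathbf k}\frac{\hbar^2k^2}{2m}\,\E|\tilde z_{\mathbf k}|^2 .
\end{equation}
Every locally unbiased quantum measurement has $\E|\tilde z_{\mathbf k}|^2\ge1$ \cite{Yuen}.
Thus $\mathcal E\ge\mathcal E_{\min}=\sum_{\mathbf k}\hbar^2k^2/2m$, the energy of one atom per mode.

\begin{theorem}\label{th:noise}
With ideal atom counting, there is a locally unbiased estimate, linear in the nine images, with
\begin{equation}
\E|\tilde z_{\mathbf k}|^2=\frac1{1-\Gamma_{\mathbf k}^2},\qquad
\Gamma_{\mathbf k}=\prod_{j=1}^2\frac{|K^2-2k_j^2|}{K^2+2k_j^2}.
\label{eq:spectrum}
\end{equation}
In a large box,
\begin{equation}
\lim_{A\to\infty}\mathcal E/\mathcal E_{\min}\le43/40 .
\label{eq:ratio}
\end{equation}
At $z=0$ and fixed $A$ and $K$, the mean incompressible energy of $\tilde\psi$ is $O(1/n)$.
\end{theorem}

The last statement is a benefit of reconstructing a wave function.
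A velocity field assigned pixel by pixel has white noise, half of which is incompressible, and the energy of that noise does not decrease with $n$.

The proof also shows that the gain requires new pulses and cannot come from data analysis alone.
Suppose a lossless Bragg readout scatters at most a fraction $f_{\rm out}\le1/2$ of the atoms at each of $\pm\mathbf k$.
Then every locally unbiased analysis has a variance of at least $1/(4f_{\rm out})$, averaged over these two modes.
The Hann pulses of Ref.~\cite{Kath} were chosen for slow flows.
For $k=1/\xi$ along the bisector of their axes, their weak-pulse response formula with peak fraction at most one gives $f_{\rm out}<10^{-3}$.
This implies more than $250$ atoms of noise per mode.
At the same wave number, with $K=1/\xi$, Eq.~\eqref{eq:spectrum} gives at most $9/8$.
\\\quad\\
\textit{Conclusion ---}
Four shaped Bragg pulses turn single-shot flow imaging into an exactly solvable problem.
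Within the two-level model and the chosen momentum band, the readout returns the \textit{in-situ} order parameter of any flow.
It removes the uniform-flow approximation and the time-of-flight distortion of the existing single-shot method, and its shot noise on a uniform background is close to the quantum limit.
We report no experiment or simulation, and residual interactions, stray potentials and camera noise remain to be assessed for a given apparatus.
The method is suited to studying vortex creation and annihilation, where energy passes between $e_c$, $e_i$ and $e_q$ on the scale of the core.

\clearpage
\section*{Supplementary}

\subsection*{Constructing the Pulses}
We use the soliton-free case of the inverse scattering theorem for the focusing Zakharov-Shabat system \cite{Faddeev}.
In the notation of Eq.~\eqref{eq:twolevel} it states the following.
For every Schwartz function $b(\Delta)$ with $|b|<1$, there is a Schwartz pulse $g(t)$ whose final amplitudes are $(a,b)$.
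Here $a$ is the function that is analytic and free of zeros in the lower half-plane, tends to one at infinity, and has $|a|^2=1-|b|^2$ on the real axis.

Given a smooth, compactly supported ratio $r(\Delta)$, put
\begin{equation}
a(\Delta)=\exp\left[\frac1{2\pi i}\int\frac{\ln(1+|r(x)|^2)}{x-\Delta+i0}\,dx\right]
\label{eq:outer}
\end{equation}
and $b=ra$.
Then $a$ is smooth and has the required analytic properties, with $|a|^{-2}=1+|r|^2$.
Hence $b$ is a Schwartz function with $|b|^2=1-|a|^2<1$, and the theorem applies.
Since $a_-$ is smooth, this covers both lines of Eq.~\eqref{eq:design}.
Equation~\eqref{eq:outer} also gives $\alpha$, and therefore $S$, explicitly.
Delaying a pulse by $t_0$ multiplies $b$ by $e^{i\Delta t_0}$, which only shifts the starting time of the classical trajectory.

The pulse follows from the Marchenko equation, which we recall to fix conventions.
Write $r=\int R(t)e^{i\Delta t}dt$.
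By the Dyson series, the propagator from $t$ to $\infty$ has the first column
\begin{equation*}
a'=1+\!\int_0^\infty\!\! X(\tau)e^{-i\Delta\tau}d\tau,\quad
b'=\!\int_0^\infty\!\! B(\tau)e^{i\Delta(t+\tau)}d\tau,
\end{equation*}
with $B(0)=-ig(t)$.
The amplitudes $(a_t,b_t)$ at time $t$ satisfy $b_t/a=ra'-b'$ and $a_t/a=a'^*+rb'^*$.
Because $a$ has no zeros, these contain $e^{i\Delta\tau}$ only for $\tau\le t$ and $\tau\le0$, respectively.
Let $\mathcal R$ be the operator on $L^2(0,\infty)$ with kernel $R(t+\tau+\tau')$.
The two conditions read $B=R(t+\cdot)+\mathcal RX$ and $X=-\mathcal R^\dagger B$, so
\begin{equation}
g(t)=iB(0),\qquad(1+\mathcal R\mathcal R^\dagger)B=R(t+\cdot).
\end{equation}
Since $\|\mathcal R^\dagger(1+\mathcal R\mathcal R^\dagger)^{-1}\|\le1/2$, we have $\|X\|\le\|R\|/2$ and
\begin{equation}
|g(t)|\le|R(t)|+\tfrac12\|R\|^2\le\int\Big(|r|+\tfrac12|r|^2\Big)\frac{d\Delta}{2\pi}.
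\end{equation}
For both pulses, $|r|\le|1\pm\ell k|$ on $|k|\le5K/4$ and $r=0$ elsewhere.
The integrals of $|1\pm\ell k|$ and of its square over this interval are below $3.29K$ and $6.41K$.
This gives $|g|\le1.04\,v_RK$.

\subsection*{Stability of the Order Parameter}
We prove Eq.~\eqref{eq:d}.
Let $f=S\tilde\psi$, and let $\delta$ denote the difference between a quantity computed from $f$ and from $\chi$.
Minimality and the triangle inequality give $\|\delta I\|_*\le2\eta$.

Both fields satisfy $\nu T=|\mathbf W|^2$.
Equation~\eqref{eq:wronskian} can therefore be rewritten, without approximation, as
\begin{equation}
|\chi\nabla f-f\nabla\chi|^2=|\delta\mathbf J|^2+\tfrac14|\nabla\delta\nu|^2-\delta\nu\,\delta T .
\end{equation}
The function $\delta\nu$ has wave numbers at most $2K$, so $\frac14\|\nabla\delta\nu\|^2\le3\|\delta\nu\|^2/\ell^2$.
Write $\delta_j^\pm$ for the differences of the two side images on axis $j$.
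Inserting Eq.~\eqref{eq:linear} gives
\begin{multline*}
\ell^2\langle f,Hf\rangle\le5\|\delta\nu\|^2\\
+\sum_{j}\Big(\tfrac1{16}\|\delta_j^+-\delta_j^-\|^2-\tfrac12\langle\delta\nu,\delta_j^++\delta_j^-\rangle\Big).
\end{multline*}
The last term in the bracket is at most $\|\delta\nu\|^2+\frac1{16}\|\delta_j^++\delta_j^-\|^2$.
The parallelogram law then yields
\begin{equation}
\ell^2\langle f,Hf\rangle\le\|\delta I\|_*^2\le4\eta^2 .
\end{equation}
The constant in this inequality is the same for all states.

Split $f=f_\parallel+f_\perp$ along and orthogonal to $\chi$.
Since $H\chi=0$, we obtain $\|f_\perp\|\le2\eta/(\ell\sqrt\Lambda)$.
The norms differ by
\begin{equation*}
\kappa:=\big|\|f\|-\|\chi\|\big|\le\frac{|\int\delta\nu|}{\sqrt{N_0}}\le2\eta\sqrt{\frac{A}{7N_0}} .
\end{equation*}
Moreover $0\le\|f\|-\|f_\parallel\|\le\|f_\perp\|$, so
\begin{align*}
\min_\theta\|e^{i\theta}f-\chi\|^2&=(\|f_\parallel\|-\|\chi\|)^2+\|f_\perp\|^2\\
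&\le(\kappa+\sqrt2\,\|f_\perp\|)^2 .
\end{align*}
Using $|S^{-1}|\le6$ gives Eq.~\eqref{eq:d}.

For Poissonian counts, each normalized Fourier coefficient of image $s$ has variance $N_s/A$, where $N_s=\int I_s$.
Thus $\E\eta^2=(7N_0+\frac18\sum_{\rm side}N_s)D_2/A$.
An atom with wave vector $\mathbf k$ contributes to the bracket the amount
\begin{equation*}
|S|^2\Big(7+\frac{4+2\ell^2k^2}8\Big)\le\frac{15/2+\ell^2k^2/4}{9+6\ell^2k^2}\le\frac56 ,
\end{equation*}
which gives the bound quoted in the main text.

\subsection*{Stability of the Energy Densities}
We prove Eq.~\eqref{eq:ebound}.
Define
\begin{equation}
\mathbf w=e^{-i\Phi}\nabla\psi=\nabla\sqrt n+i(m/\hbar)\mathbf u .
\end{equation}
Continuity of $\psi\mapsto\mathbf w$ from $H^1$ to $L^2$ is known \cite{Antonelli}.
We obtain a rate from a truncation argument of the kind used for elliptic equations \cite{Boccardo}.

The Helmholtz projections are orthogonal, with the uniform part of $\mathbf u$ assigned to $\mathbf u_i$.
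The left side of Eq.~\eqref{eq:ebound} is therefore at most $(\hbar^2/2m)\|\tilde{\mathbf w}-\mathbf w\|^2$.
Choose the phase of $\tilde\psi$ so that $\|\tilde\psi-\psi\|=d$.
Since the difference lies in $V$, we have $\|\nabla(\tilde\psi-\psi)\|\le Kd$ and $|\tilde\psi-\psi|\le\varepsilon$ everywhere.
The latter implies $|e^{i\tilde\Phi}-e^{i\Phi}|\le2\min(1,\varepsilon/|\psi|)$, so
\begin{equation}
\|\tilde{\mathbf w}-\mathbf w\|\le Kd+2\big\|\min(1,\varepsilon/|\psi|)\nabla\psi\big\| .
\label{eq:w}
\end{equation}

For $\lambda>0$, let $\psi_\lambda=\psi\min(1,\lambda/|\psi|)$, a Lipschitz function with $|\psi_\lambda|\le\lambda$.
The quantity $\re(\nabla\psi_\lambda^*\cdot\nabla\psi)$ equals $|\nabla\psi|^2$ where $|\psi|<\lambda$.
Almost everywhere else it equals $\lambda|\psi||\nabla\Phi|^2\ge0$.
Integration by parts gives
\begin{equation}
\int_{|\psi|<\lambda}|\nabla\psi|^2\le-\re\int\psi_\lambda^*\nabla^2\psi\le\lambda\|\nabla^2\psi\|_{L^1}.
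\end{equation}
Now write
\begin{equation*}
\min(1,\varepsilon^2/|\psi|^2)=\int_\varepsilon^\infty2\varepsilon^2\lambda^{-3}\,\mathbf 1_{|\psi|<\lambda}\,d\lambda
\end{equation*}
and exchange the integrals.
The square of the last norm in Eq.~\eqref{eq:w} is then at most $2\varepsilon\|\nabla^2\psi\|_{L^1}$.
This completes the proof of Theorem~\ref{th:stable}.

\subsection*{Shot Noise and the Quantum Limit}
We first recall the bound of Ref.~\cite{Yuen}.
Let $|0\rangle$ be the coherent state at $z=0$, let $\hat c_{\mathbf k}$ annihilate mode $\mathbf k$, and let $\Pi$ be any positive operator-valued measure.
Differentiating $\E\tilde z_{\mathbf k}$ with respect to $z_{\mathbf k}$ and using the Cauchy-Schwarz inequality gives
\begin{equation*}
1=\Big|\int\tilde z_{\mathbf k}\langle0|d\Pi\,\hat c^\dagger_{\mathbf k}|0\rangle\Big|^2
\le\E|\tilde z_{\mathbf k}|^2\,\langle0|\hat c_{\mathbf k}\hat c_{\mathbf k}^\dagger|0\rangle .
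\end{equation*}
The last factor equals one.

Now consider any readout $\phi_s=M_s(\mathbf p)\psi$ with $\sum_s|M_s|^2=1$ and $M_s(0)=|M_s(0)|e^{i\theta_s}\ne0$.
The detected atoms form independent Poisson processes with intensities $I_s$.
Let $\delta\phi_s$ and $\delta I_s$ be the changes to first order in $z$.
The Fisher information at $z=0$ is the real quadratic form
\begin{align}
F(z)&=\sum_s\int\frac{(\delta I_s)^2}{I_s}
=4\sum_s\int\big[\re(e^{-i\theta_s}\delta\phi_s)\big]^2\nonumber\\
&=2\sum_{\mathbf k}\big[|z_{\mathbf k}|^2+\re(\gamma_{\mathbf k}z_{\mathbf k}z_{-\mathbf k})\big],
\end{align}
where
\begin{equation}
\gamma_{\mathbf k}=\sum_se^{-2i\theta_s}M_s(\mathbf k)M_s(-\mathbf k).
\end{equation}
For each pair $\pm\mathbf k$, absorb the phase of $\gamma_{\mathbf k}$ into $z_{-\mathbf k}$ and set $\zeta_\pm=(z_{\mathbf k}\pm z^*_{-\mathbf k})/\sqrt2$.
The pair contributes $\sum_\pm2(1\pm|\gamma_{\mathbf k}|)|\zeta_\pm|^2$ to $F$.
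Each $\zeta_\pm$ has two real components, so the Cram\'er-Rao bound is $\E|\tilde\zeta_\pm|^2\ge1/(1\pm|\gamma_{\mathbf k}|)$.
Hence
\begin{equation}
\tfrac12\E\big(|\tilde z_{\mathbf k}|^2+|\tilde z_{-\mathbf k}|^2\big)\ge\frac1{1-|\gamma_{\mathbf k}|^2}.
\label{eq:CR}
\end{equation}

The bound is attained as follows.
With $dN_s$ the measured counts, the score is the linear form $\sum_s\int(\delta I_s/I_s)(dN_s-I_s\,d^2r)$ in $z$.
Its covariance is $F$, and its mean is $Fz$ to first order.
Applying $F^{-1}$ gives a locally unbiased estimate with covariance $F^{-1}$, for every $n$.
Its components $\tilde\zeta_+$ and $\tilde\zeta_-$ are uncorrelated, so $\tilde z_{\mathbf k}$ and $\tilde z_{-\mathbf k}$ have equal variance.

For Eq.~\eqref{eq:clouds}, all $\theta_s$ coincide and $\sum_{s=-1}^1(1+s\ell k)(1-s\ell k)=3-2\ell^2k^2$.
With $\ell^2=3/K^2$ this gives $|\gamma_{\mathbf k}|=\Gamma_{\mathbf k}$ and proves Eq.~\eqref{eq:spectrum}.

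To sum over modes, put $x=2k_1^2/K^2$, $y=2k_2^2/K^2$, $h=x+y$ and $P=xy$.
Then $1-\Gamma_{\mathbf k}^2=4h(1+P)/(1+h+P)^2$, so
\begin{equation}
\frac{4h}{1-\Gamma_{\mathbf k}^2}=(1+h)^2+P-\frac{h^2P}{1+P}.
\label{eq:average}
\end{equation}
The right side is continuous, and for $A\to\infty$ the normalized mode sums become averages over the disk.
There $h$ is uniform on $[0,2]$, the angular average of $P$ is $h^2/8$, and $P\le1$.
Consequently $\langle h\rangle=1$, $\langle(1+h)^2\rangle=13/3$, $\langle P\rangle=1/6$ and $\langle h^2P\rangle=2/5$.
This gives
\begin{equation}
\lim_{A\to\infty}\frac{\mathcal E}{\mathcal E_{\min}}\le\frac14\Big(\frac{13}3+\frac16-\frac15\Big)=\frac{43}{40}.
\end{equation}
At the band edge $h=2$, the variance is $(3+P)^2/[8(1+P)]\le9/8$.

For the incompressible energy, write $\tilde\psi=\sqrt n+\varphi$.
Then
\begin{equation*}
\frac m\hbar\tilde{\mathbf u}=\nabla\im\varphi+\im\big[(e^{-i\tilde\Phi}-1)\nabla\varphi\big].
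\end{equation*}
The first term is a gradient, and $|e^{-i\tilde\Phi}-1|\le2|\varphi|/\sqrt n$.
Therefore
\begin{equation}
\int\tilde e_i\le\frac{2\hbar^2}{mn}\int|\varphi|^2|\nabla\varphi|^2 .
\end{equation}
The form $F$ does not depend on $n$, and the score has zero mean and cumulants of order $q\ge2$ that scale as $n^{1-q/2}$.
The fourth moments of $\tilde z$ thus stay bounded as $n\to\infty$, which completes the proof of Theorem~\ref{th:noise}.

Finally, suppose the central cloud keeps a fraction of at least $1-f_{\rm out}$ at both $\pm\mathbf k$.
Its term in $\gamma_{\mathbf k}$ has modulus at least $1-f_{\rm out}$, and the other terms sum to at most $f_{\rm out}$ in modulus.
Hence $1-|\gamma_{\mathbf k}|^2\le4f_{\rm out}$, and Eq.~\eqref{eq:CR} gives the bound used in the main text.

In the Hann example, $T_{\rm p}=540\,\mu$s, the offset from resonance is $2\pi\times1.4\,$kHz, and each axis makes an angle of $23.5^\circ$ with $\mathbf k$ \cite{Kath}.
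The quantity $\vartheta=|\Delta|T_{\rm p}/2$ is then about $8.6$ for two transitions and $13.4$ for the other two.
By Eq.~(1) of that work, each scatters at most $[\vartheta(\vartheta^2/\pi^2-1)]^{-2}$ times the peak fraction.
These four factors sum to about $7\times10^{-4}$.

\subsection*{Corrections to the Ideal Readout}
On the full momentum ladder, a pulse also couples the orders $\mu$ and $\mu+1$ for $\mu\ne0$, counted along its direction.
These couplings oscillate at $v_R(\pm k_j+\mu G)$, whose modulus is at least $\omega_*=v_R(G-K)$ for $K<G$.
In frequency units, write the interaction-picture Hamiltonian as $\mathcal H_0+\mathcal H_1$, where $\mathcal H_0$ is the resonant part.
Integrating the oscillating factors gives $\mathcal H_1=\dot Q-Z$, with $\|Q\|\le2|g|/\omega_*$ and $\|Z\|\le2|\dot g|/\omega_*$.
Insert this into Duhamel's formula and integrate by parts.
Since $\|\mathcal H_0\|=|g|$ and $\|\mathcal H_0+\mathcal H_1\|\le2|g|$, the full and resonant propagators differ by at most
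\begin{equation}
\frac2{\omega_*}\int\big(|\dot g|+3|g|^2\big)\,dt=C_\Theta\,\frac{K}{G-K}.
\end{equation}
The equality uses the scaling $g(t)=v_RK\,g_0(v_RKt)$, where $g_0$, and hence $C_\Theta$, depends only on $\Theta$ and the pulse direction.
Cutting off the tails, so that successive pulses do not overlap, adds at most $2\int_{\rm tails}|g|\,dt$.
This decreases faster than any power of the pulse length.

Let $\epsilon$ be the sum of these errors over the four pulses.
Allow the field, of total atom number $N$, to have a component $\psi_>$ outside the band.
The actual output differs in norm from the ideal output for the in-band component by at most $\epsilon\sqrt N+\|\psi_>\|$.
The images then differ in $L^1$ by at most $2\sqrt N$ times this amount.
The low-pass filter maps $L^1$ to $L^2$ with norm at most $\sqrt{D_2/A}$.
Theorem~\ref{th:stable} therefore holds for the in-band component, with $\eta$ increased by at most
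\begin{equation}
2\sqrt{7ND_2/A}\,\big(\epsilon\sqrt N+\|\psi_>\|\big).
\end{equation}

Exact uniqueness on $V$ also survives when $\epsilon$ is small enough.
The images are linear in $|\psi\rangle\langle\psi|$.
Differences of two such matrices form the closed cone of Hermitian matrices with at most one positive and one negative eigenvalue.
By Theorem~\ref{th:inverse}, the ideal image map does not vanish on the unit sphere of this cone.
By compactness it is bounded away from zero there, and the same holds for every sufficiently close linear map.
Thus, for fixed $K$ and $A$, sufficiently long finite pulses with sufficiently small $K/G$ determine every $\psi\in V$ up to a constant phase on the full momentum ladder.

\end{document}
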